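\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{remarks}[remark]{Remarks}

\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hyp}{^{\wedge}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On products of hypercomplete $\infty$-toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a product of two hypercomplete $\infty$-toposes need not be hypercomplete. In particular, the Künneth formula for hypersheaves fails for the square of the Hilbert cube. We also characterize the Polish spaces $Y$ such that the product of $\Sh(Y)$ with every $\infty$-topos with enough points is hypercomplete: they are the $\sigma$-compact ones for which $\Sh(Y)$ is hypercomplete.
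\end{abstract}

\tableofcontents

\section{Introduction}

Hypercomplete $\infty$-toposes are those in which Whitehead's theorem holds. Sheaves on a space or on a site often lack this property, as shown by examples of Dugger, Hollander and Isaksen \cite{DHI}, of Lurie \cite[6.5.4.8]{HTT} and of Wieland \cite[7.2.2.31]{HTT}; see \cite{CM} for a detailed study in the étale setting. One therefore commonly replaces an $\infty$-topos $\X$ by its hypercompletion $\X\hyp$, and it matters which constructions survive this replacement. Proper base change does not \cite[\S6.5.4]{HTT}, nor does descent along surjections of compact Hausdorff spaces \cite{Haine}.

This paper concerns binary products. The product of two $\infty$-toposes is their tensor product as presentable $\infty$-categories, and
\[
\Sh(X)\otimes\Sh(Y)\simeq\Sh(X\times Y)
\]
whenever $X$ is locally compact \cite[7.3.1.11]{HTT}. These facts underlie Künneth theorems such as those of \cite{Lehner}. One would like to know whether a product of hypercomplete $\infty$-toposes is again hypercomplete. This would give, for $X$ locally compact, the \emph{Künneth formula for hypersheaves}
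\[
\Sh(X)\hyp\otimes\Sh(Y)\hyp\simeq\Sh(X\times Y)\hyp .
\]
Concretely, the question is whether hyperdescent in each variable separately implies hyperdescent. We know of no earlier proof or counterexample.

We answer the question in the negative. Section 2 collects the background and the acyclic complexes that we use as test objects. Section 3 gives three ways of showing that such a complex survives in a product:

\begin{itemize}
\item The first is to make the complex truncated in each variable, with a bound that depends on the other variable. This applies to the square of the Hilbert cube, and to the square of the classifying $\infty$-topos of a profinite group.

\item The second regards the product as an $\infty$-topos over one factor and passes to the Boolean part of that base. Over the Baire space, a generic infinite-dimensional face of the Hilbert cube behaves as if it were finite-dimensional for every sheaf coming from the cube. This leads to an exact criterion for Polish spaces.

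\item The third uses a base over which $\omega_1$ acquires countable cofinality. It produces two spaces whose $\infty$-toposes of sheaves are already Postnikov complete, while their product is not even hypercomplete.
\end{itemize}

The results are gathered in Theorem \ref{main}. The second construction has a counterpart in dimension theory: under the continuum hypothesis, E.~Pol \cite{Pol} found a weakly infinite-dimensional space whose product with the irrationals is strongly infinite-dimensional. We do not use that result.

\section{Products, acyclic complexes}

We fix the notation and state the standard facts on which the proofs depend. We then describe a family of acyclic complexes which is stable under inverse images.

\subsection{Products and hypercompletion}

Throughout, $\Sh(X)$ is the $\infty$-topos of sheaves of spaces on a space or locale $X$. We write $\N=\{1,2,\dots\}$, $I=[0,1]$ and $Q=I^{\N}$. An $\infty$-topos \emph{has enough points} if the inverse images of its points are jointly conservative. It is then hypercomplete.

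Let $k=\mathbb{F}_3$; the choice of field matters only in Proposition \ref{profinite}. For an $\infty$-topos $\X$, we write $\X_k=\X\otimes D(k)$ for the $\infty$-category of limit-preserving functors $\X^{\mathrm{op}}\to D(k)$. Our grading is homological, so that $H^i=\pi_{-i}$. For an open $U$, we write $k_U$ for the constant sheaf on $U$ extended by zero.

We use the following facts.

\begin{enumerate}[(F1)]
\item The hypercompletion $\X\hyp$ is the left exact localization of $\X$ at the $\infty$-connective morphisms. Truncated objects are hypercomplete, and so are limits of hypercomplete objects \cite[\S6.5.2]{HTT}. A morphism of sheaves on a space is $\infty$-connective exactly when it is an equivalence on stalks, so $\Sh(X)\hyp$ has enough points. If $X$ is metrizable of finite covering dimension, then $\Sh(X)$ is Postnikov complete, and in particular hypercomplete \cite[7.2.3.6, 7.2.1.10]{HTT}.

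\item The product of $\X$ and $\Y$ is $\X\otimes\Y$. An object $E$ of $(\X\otimes\Y)_k$ is a functor $\X^{\mathrm{op}}\times\Y^{\mathrm{op}}\to D(k)$ preserving limits in each variable. The subcategory $(\X\hyp\otimes\Y\hyp)_k$ consists of those $E$ for which all $E(U,-)$ and $E(-,V)$ are hypercomplete \cite[4.8.1.15--19]{HA}. The functor $\Sh$ preserves products of locales \cite[\S6.4.5]{HTT}, and products of spaces when one factor is locally compact \cite[7.3.1.11]{HTT}.

\item The $\infty$-category $\X_k$ has a t-structure compatible with filtered colimits, and inverse images are t-exact \cite[\S1.3.2, \S2.1.1]{SAG}. We call an object \emph{acyclic} if all its homotopy sheaves vanish. If $\X$ is hypercomplete, every acyclic object is zero.

\item Let $K$ be compact Hausdorff. The direct image $q_*$ along the projection $\Sh(K)\otimes\Y\to\Y$ commutes with every change of base $\Y'\to\Y$, and $\Gamma(K,-)$ preserves filtered colimits \cite[7.3.4.11--12]{HTT}. Thus on complexes $q_*=\Gamma(K,-)\otimes\Y$ preserves all colimits. For $C\subseteq K$ closed, $\Gamma(C,F|_C)=\colim_{U\supseteq C}F(U)$ \cite[7.1.5.6]{HTT}.

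\item A closed subspace gives a closed immersion of $\infty$-toposes, and closed immersions are stable under base change \cite[\S7.3.2]{HTT}. The restrictions to an open subtopos and to its closed complement are jointly conservative \cite[A.5.11]{HA}.
\end{enumerate}

We also use the classical Künneth formula for the cohomology of sheaves of vector spaces on compact Hausdorff spaces \cite[II.15]{Bredon}.

\begin{remark}\label{kunneth}
The localization $\X\otimes\Y\to\X\hyp\otimes\Y\hyp$ is generated by $\infty$-connective morphisms. Hence $\X\hyp\otimes\Y\hyp$ is hypercomplete if and only if it equals $(\X\otimes\Y)\hyp$. For spaces $X,Y$ with $X$ locally compact, this is the Künneth formula of the introduction.
\end{remark}

A counterexample for two spaces gives one for any pair containing them as closed subspaces:

\begin{prop}\label{closed}
Let $X'\subseteq X$ and $Y'\subseteq Y$ be closed subspaces.
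\begin{enumerate}[(i)]
\item If $\Sh(X)$ is hypercomplete, so is $\Sh(X')$.
\item If $\Sh(X)\hyp\otimes\Sh(Y)\hyp$ is hypercomplete, so is $\Sh(X')\hyp\otimes\Sh(Y')\hyp$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $i$ be a closed immersion of $\infty$-toposes with open complement $j$. The functor $i^*i_*$ is the identity and $j^*i_*$ is constant at the terminal object. By (F5), $i_*$ therefore preserves $\infty$-connective morphisms. Since $i_*$ is fully faithful, a closed subtopos of a hypercomplete $\infty$-topos is hypercomplete. This gives (i).

As $i^*$ also preserves $\infty$-connective morphisms, an object $F$ is hypercomplete if and only if $i_*F$ is. So $\Sh(X')\hyp$ is the closed subtopos of $\Sh(X)\hyp$ complementary to $X\setminus X'$, and similarly for $Y'$. We obtain (ii) by base change, one variable at a time.
\end{proof}

\subsection{Telescopes}

The following construction is a variant of the Borel--Moore complex with which Lurie shows that $\Sh(Q)$ is not hypercomplete \cite[6.5.4.8]{HTT}.

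\begin{defn}
Suppose given exact sequences
\[
0\to M_n\to N_n\to k\to 0\qquad(n\in\N)
\]
of sheaves of vector spaces on an $\infty$-topos, with connecting maps $\varepsilon_n:k\to M_n[1]$. Put $E_n=(M_1\otimes\dots\otimes M_n)[n]$. The \emph{telescope} of these sequences is the colimit of the maps $1\otimes\varepsilon_{n+1}:E_n\to E_{n+1}$.
\end{defn}

\begin{prop}\label{telescope}
\leavevmode
\begin{enumerate}[(i)]
\item Telescopes are acyclic, and their formation commutes with inverse images.
\item Let $P$ be a nonempty compact Hausdorff space and let $0\to M\to N\to k\to 0$ be exact on $P$, with $H^0(P,N)=0$. Let $E$ be the telescope of its inverse images along the projections $P^{\N}\to P$. Then $\pi_0\Gamma(P^{\N},E)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The homotopy sheaves of $E_n$ are concentrated in degree $n$, and homotopy sheaves commute with filtered colimits. Inverse images preserve exact sequences, tensor products and colimits.

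(ii) The class $\varepsilon\in H^1(P,M)$ is nonzero, since $1$ does not lift to $N$. By the Künneth formula, its $n$-th external power is nonzero on $P^n$. It remains nonzero on $P^{\N}$, because the projection to $P^n$ has a section. These classes correspond to each other under the transition maps, and $\pi_0\Gamma(P^{\N},E)=\colim_n\pi_0\Gamma(P^{\N},E_n)$ by (F4).
\end{proof}

\begin{defn}\label{standard}
Let $N_I=k_{[0,1)}\oplus k_{(0,1]}$ on $I$, with the sum map $N_I\to k$. This map is surjective and $H^0(I,N_I)=0$. The resulting telescope $A$ on $Q$ is the \emph{standard telescope}.
\end{defn}

\begin{remark}\label{persist}
For any $\infty$-topos $\Y$, let $A\boxtimes k$ be the inverse image of $A$ in $\Sh(Q)\otimes\Y$. By (F4), its direct image in $\Y$ is the constant sheaf with value $\Gamma(Q,A)$. By Proposition \ref{telescope}, this has nonzero $\pi_0$ unless $\Y$ is degenerate.
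\end{remark}

\section{Hypercompleteness of products}

In each of the next three subsections, we construct a telescope and prove that it is nonzero in a product of hypercomplete $\infty$-toposes. By (F3), that product is then not hypercomplete.

\subsection{Approach through separate truncation}

The $n$-th stage of a telescope is shifted by $n$. We shall arrange that taking cohomology in either variable cancels all but a bounded part of this shift.

\begin{prop}\label{cube}
The $\infty$-topos $\Sh(Q)\hyp\otimes\Sh(Q)\hyp$ is not hypercomplete.
\end{prop}

\begin{proof}
On $I\times I$, consider the exact sequence
\[
0\to M\to N_I\boxtimes N_I\to k\to 0 .
\]
Its middle term has no nonzero global section. By Proposition \ref{telescope}, its telescope $E=\colim_nE_n$ on $(I\times I)^{\N}=Q\times Q$ is acyclic and nonzero. By (F2), it suffices to show that $E(U,-)$ and $E(-,V)$ are hypercomplete for all opens $U,V$ of $Q$. Indeed, $E$ then belongs to $(\Sh(Q)\hyp\otimes\Sh(Q)\hyp)_k$, and it is acyclic there, being its own inverse image. By symmetry we need only treat $E(U,-)$.

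For $t\in I$, let $M_t$ be the restriction of $M$ to $I\times\{t\}$. It embeds in a finite sum of copies of $N_I$, so
\begin{equation}\label{slice}
H^0(I,M_t)=0 .
\end{equation}

Call \emph{cylinder} a subset $C=C'\times I^{\{m+1,m+2,\dots\}}$ of $Q$, with $C'\subseteq I^m$ closed. Let $q:C\times Q\to Q$ be the projection. We claim that $q_*(E|_{C\times Q})$ is $m$-truncated.

Let $n\geq m$. By (F4) and the Künneth formula, the stalk of $q_*(E_n|_{C\times Q})$ at $y\in Q$ is
\[
\Big(R\Gamma(C',M_{y_1}\boxtimes\dots\boxtimes M_{y_m})\otimes\bigotimes_{m<i\leq n}R\Gamma(I,M_{y_i})\Big)[n].
\]
By \eqref{slice}, the complex in brackets has no cohomology in degrees below $n-m$. So the homotopy sheaves of $q_*(E_n|_{C\times Q})$ vanish in degrees above $m$. This object is $n$-truncated, being the direct image of an $n$-truncated object, and hence it is $m$-truncated. The claim follows, as $q_*$ preserves colimits and $m$-truncated objects are stable under filtered colimits.

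Any open $U\subseteq Q$ is the union of a sequence of cylinders $C_j$, each contained in the interior of the next. The towers $E(\operatorname{int}C_j,-)$ and $q_*(E|_{C_j\times Q})$ are interleaved, so
\[
E(U,-)\simeq\lim_j\,q_*(E|_{C_j\times Q}).
\]
This is a limit of truncated objects, and is therefore hypercomplete.
\end{proof}

The same mechanism works for an $\infty$-topos with a single conservative point. For a profinite group $G$, let $\mathbf{B}G$ be the $\infty$-topos of sheaves on finite continuous $G$-sets, with the jointly surjective families as covers.

\begin{prop}\label{profinite}
Let $G=S_3^{\N}$. Then $(\mathbf{B}G)\hyp\otimes(\mathbf{B}G)\hyp$ is not hypercomplete.
\end{prop}

\begin{proof}
Let $N$ be the quotient of the permutation module $k^3$ of $S_3$ by the constant vectors. As $k$ has characteristic $3$, the sum of the coordinates is a surjection $N\to k$. Moreover $N^{S_3}=0$: if the class of $v$ is invariant, then $g\mapsto gv-v$ is a homomorphism from $S_3$ to the group of constant vectors, hence zero, so $v$ is constant.

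Let $M$ be the kernel of the map of $(S_3\times S_3)$-modules $N\boxtimes N\to k$. It has no nonzero invariants under either factor, and the extension class $\varepsilon\in H^1(S_3\times S_3,M)$ is nonzero. Let $G\times G$ act on $M^{\boxtimes n}$ through the first $n$ coordinates. For finite continuous $G$-sets $S,S'$, put
\[
E_n(S,S')=R\Gamma(S\times S',M^{\boxtimes n})[n],\qquad E(S,S')=\colim_nE_n(S,S').
\]
Here cohomology is taken in the topos of discrete $(G\times G)$-sets, and the transition maps are given by $\varepsilon$. Each $E_n$ is a sheaf in each variable.

Suppose that $G$ acts on $S$ through its first $m$ factors, and let $n\geq m$. The stabilizer of any point of $S\times S'$ contains the normal subgroup $L=(\prod_{m<i\leq n}S_3)\times1$. By the Künneth formula for finite groups, $H^j(L,M^{\boxtimes n})=0$ for $j<n-m$. The Hochschild--Serre spectral sequence then shows that $E_n(S,S')$ is $m$-truncated for every $S'$.

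Totalizations of uniformly truncated cosimplicial objects commute with filtered colimits. So $E(S,-)$ is a sheaf, and it is $m$-truncated, hence hypercomplete. The same holds in the other variable. Thus $E$ is an object of $((\mathbf{B}G)\hyp\otimes(\mathbf{B}G)\hyp)_k$.

A class in $\pi_rE(S,S')$ comes from some $E_n$ with $n>r$. There it is a cohomology class of positive degree, so it vanishes after passing to finite covers of $S$ and $S'$. Hence $E$ is acyclic. Finally, the external powers of $\varepsilon$ define a nonzero element of $\pi_0E(*,*)$, since $(S_3\times S_3)^n$ is a retract of $G\times G$.
\end{proof}

\subsection{Approach through a generic face}

Both factors above are infinite-dimensional. We now show that one of them can be taken zero-dimensional, provided that it is far enough from being compact.

For a space $Y$, let $Y_{\neg\neg}$ be its smallest dense sublocale. It is contained in every dense open subset, and it is nondegenerate if $Y$ is nonempty.

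\subsubsection{The Baire space}

Let $B$ be the space of strictly increasing sequences $y=(y_1<y_2<\cdots)$ in $\N$, which is homeomorphic to $\N^{\N}$. For a finite increasing sequence $s$, let $[s]\subseteq B$ be the clopen set of its extensions. We identify increasing sequences with subsets of $\N$. For $S\subseteq\N$, let
\[
Q_S=\{x\in Q\mid x_j=0\text{ for all }j\notin S\}
\]
be the corresponding face of $Q$.

Define a continuous map $\tau:Q\times B\to Q$ by setting $\tau(z,y)_{y_i}=z_i$, the other coordinates being $0$. It maps $Q\times\{y\}$ homeomorphically onto $Q_y$. Let $q:Q\times B\to B$ be the projection, and let $\rho:\Sh(B_{\neg\neg})\hyp\to\Sh(B)$ be the canonical geometric morphism.

\begin{prop}\label{generic}
If $F\in\Sh(Q)_k$ is acyclic, then $\rho^*q_*\tau^*F=0$.
\end{prop}

\begin{proof}
Put $R=q_*\tau^*F$. The domain of $\rho$ is hypercomplete, so it is enough to show that $\rho^*\pi_rR=0$ for every $r$.

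For $U\subseteq Q$ open, the set $V_U=\{y\mid Q_y\subseteq U\}$ is open, by compactness of $Q$. A class $c\in\pi_rF(U)$ pulls back to a section $\tilde c$ of $\pi_rR$ over $V_U$. By (F4),
\[
R_y\simeq\Gamma(Q_y,F|_{Q_y})\simeq\colim_{U\supseteq Q_y}F(U),
\]
so these sections generate $\pi_rR$. It therefore suffices to show that each $\tilde c$ vanishes on a dense open subset of $V_U$.

Let $[s]\subseteq V_U$. Then $Q_s\subseteq U$. The face $Q_s$ is a finite-dimensional cube, so $F|_{Q_s}=0$ by (F1) and (F3). By (F4), $c$ vanishes on an open $U'$ with $Q_s\subseteq U'\subseteq U$.

The compact sets $Q_{s\cup\{j,j+1,\dots\}}$ decrease to $Q_s$, so they are contained in $U'$ for large $j$. Choose such a $j$ larger than every entry of $s$, and let $t$ be $s$ followed by $j$. Then $[t]\subseteq[s]\cap V_{U'}$, and $\tilde c$ vanishes on $[t]$.
\end{proof}

A sheaf on $Q\times B$ can depend on the face, and so escape this vanishing:

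\begin{prop}\label{baire}
The $\infty$-topos $\Sh(Q)\hyp\otimes\Sh(B)$ is not hypercomplete.
\end{prop}

\begin{proof}
Define continuous maps
\[
\sigma:Q\times B\to Q\times B,\quad \sigma(z,y)=(\tau(z,y),y),
\]
\[
e:Q\times B\to Q,\quad e(x,y)_i=x_{y_i}.
\]
The composite $e\sigma$ is the first projection. The functor $\Phi=\rho^*q_*\sigma^*$ on $\Sh(Q\times B)_k$ preserves colimits, by (F4).

Consider the inverse image functor
\[
\iota^*:\Sh(Q\times B)_k\to(\Sh(Q)\hyp\otimes\Sh(B))_k .
\]
By (F2), its kernel is generated under colimits and shifts by the objects $F\boxtimes k_V$, where $V\subseteq B$ is clopen and $F$ is the cofibre of the linearization of an $\infty$-connective morphism of $\Sh(Q)$. Such an $F$ is acyclic, since it has no nonzero map to a truncated object. Moreover, $F\boxtimes k_V$ is a direct summand of $F\boxtimes k$, and $\Phi(F\boxtimes k)=\rho^*q_*\tau^*F=0$ by Proposition \ref{generic}. Thus $\Phi$ vanishes on the kernel of $\iota^*$.

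Now let $E=e^*A$, where $A$ is the standard telescope. Then $\sigma^*E\simeq A\boxtimes k$, so $\Phi(E)\neq0$ by Remark \ref{persist}. Hence $\iota^*E$ is a nonzero acyclic object.
\end{proof}

\subsubsection{\texorpdfstring{$\sigma$}{Sigma}-compact spaces}

By Hurewicz's theorem \cite[7.10]{Kechris}, a Polish space either is $\sigma$-compact or contains a closed subspace homeomorphic to $B$. In the first case we have a positive result.

\begin{prop}\label{sigma}
Let $Y$ be a $\sigma$-compact Polish space such that $\Sh(Y)$ is hypercomplete, and let $\X$ have enough points. Then $\X\otimes\Sh(Y)$ has enough points.
\end{prop}

\begin{proof}
Let $f$ be a morphism of $\X\otimes\Sh(Y)$ which is an equivalence at all the points $(x,y)$, where $x$ is a point of $\X$ and $y\in Y$. We regard $f$ as a morphism of $\X$-valued sheaves on $Y$.

Suppose first that $Y$ is compact. For each $x$, the induced morphism $f_x$ of $\Sh(Y)$ is an equivalence, since it is one on stalks. For $C\subseteq Y$ closed, let $f(C)$ be the direct image in $\X$ of the restriction of $f$ to $\X\otimes\Sh(C)$. By (F4), its stalk at $x$ is $\Gamma(C,f_x|_C)$, so $f(C)$ is an equivalence.

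Every open $U\subseteq Y$ is the union of a sequence of closed sets $C_j$, each in the interior of the next. As in the proof of Proposition \ref{cube}, $f(U)\simeq\lim_jf(C_j)$. Thus $f$ is an equivalence.

In general, let $W$ be the largest open subset of $Y$ over which $f$ is an equivalence, and suppose that $Z=Y\setminus W$ is nonempty. By the Baire category theorem, there are an open $V\subseteq Y$ and a compact $C\subseteq Z$ with $\emptyset\neq V\cap Z\subseteq C$. By Proposition \ref{closed}(i), the compact case applies to $C$. So $f$ is an equivalence over $V\cap Z$, as well as over $V\cap W$. By (F5) it is an equivalence over $V$, which contradicts the maximality of $W$.
\end{proof}

\subsection{Approach through a change of cofinality}

So far, at least one factor was obtained by hypercompletion. We now construct two spaces on which all sheaves are hypercomplete. The first is a non-Hausdorff version of a classical Lindelöf space in which countable intersections of opens are open (cf.\ \cite{ComfortRoss}), and Proposition \ref{lindelof} is the usual argument for that space.

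\begin{defn}
Let $T$ be the poset $\{l,o,r\}$ with $o<l$ and $o<r$. Let $X$ be the set of functions $x:\omega_1\to T$ which equal $o$ outside a finite set, ordered pointwise. We give it the topology with basis
\[
U_\alpha(x)=\{x'\in X\mid x'(\beta)\leq x(\beta)\text{ for all }\beta<\alpha\}\qquad(x\in X,\ \alpha<\omega_1).
\]
Let $Y$ be the space of strictly increasing sequences $y_1<y_2<\cdots$ of countable ordinals, as a subspace of a countable power of the discrete set $\omega_1$.
\end{defn}

The space $Y$ is ultrametrizable, hence of covering dimension zero. By (F1), $\Sh(Y)$ is Postnikov complete.

Let $P_\alpha\subseteq X$ be the countable poset of functions equal to $o$ from $\alpha$ on. For $x\in X$, let $x|\alpha\in P_\alpha$ agree with $x$ below $\alpha$. For fixed $\alpha$, the unions of sets $U_\alpha(x)$ form a subframe $\OO_\alpha$ of the topology of $X$, isomorphic to the frame of down-sets of $P_\alpha$. These subframes increase with $\alpha$.

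\begin{prop}\label{lindelof}
Let $U\in\OO_\gamma$. Every open cover of $U$ is refined by a cover whose members lie in a single $\OO_\alpha$, with $\alpha\geq\gamma$.
\end{prop}

\begin{proof}
For $x\in U$, choose $a(x)$ such that $U_{a(x)}(x)$ lies in a member of the cover. The sets $P_\alpha$ are countable, and at a limit ordinal each is the union of the preceding ones. So there is $\alpha\geq\gamma$ with $a(x)\leq\alpha$ for all $x\in P_\alpha\cap U$. For any $x\in U$, we have $x|\alpha\in P_\alpha\cap U$, so $U_\alpha(x)=U_\alpha(x|\alpha)$ lies in a member of the cover.
\end{proof}

\begin{prop}\label{postnikov}
The $\infty$-topos $\Sh(X)$ has enough points and is Postnikov complete.
\end{prop}

\begin{proof}
Let $U\in\OO_\gamma$, and let $F$ be an $\infty$-connective object of $\Sh(U)$. We first show that $F(U)$ is nonempty.

For $\alpha\geq\gamma$, put $J_\alpha=P_\alpha\cap U$, and let $F_\alpha$ be the presheaf $x\mapsto F(U_\alpha(x))$ on $J_\alpha$. The opens $U_\alpha(x)$, for $x\in J_\alpha$, cover $U$ and are closed under binary intersections. Hence $F(U)\simeq\lim F_\alpha$. For $\alpha\leq\beta$, the truncation $p:J_\beta\to J_\alpha$ gives restriction maps $p^*F_\alpha\to F_\beta$, compatible with composition. The stalk $F_x=\colim_\beta F(U_\beta(x))$ is contractible for every $x\in U$.

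We construct ordinals $\alpha_0<\alpha_1<\cdots$, presheaves $K_n$ on $J_{\alpha_n}$ whose values are countable homotopy types, and maps $K_n\to F_{\alpha_n}$. Start with $\alpha_0=\gamma$ and $K_0=\emptyset$.

Given $K_n$, each map $K_n(x)\to F_x$ factors through a point. Countable homotopy types are $\omega_1$-compact, and $J_{\alpha_n}$ is countable. So we can choose $\alpha_{n+1}$ such that each map $K_n(x)\to F_{\alpha_{n+1}}(x)$, for $x\in J_{\alpha_n}$, already factors through a point. Let $K_{n+1}$ be the pushout of
\[
p^*K_n\longleftarrow\coprod_{x\in J_{\alpha_n}}K_n(x)\times h_x\longrightarrow\coprod_{x\in J_{\alpha_n}}h_x ,
\]
where $h_x$ is the presheaf on $J_{\alpha_{n+1}}$ represented by $x$. The chosen factorizations extend $p^*K_n\to F_{\alpha_{n+1}}$ to $K_{n+1}$. For $x\in J_{\alpha_n}$, the map $K_n(x)\to K_{n+1}(x)$ factors through the point $h_x(x)$.

Let $\alpha=\sup_n\alpha_n$, and let $K$ be the colimit of the pullbacks of the $K_n$ to $J_\alpha$. Since $J_\alpha=\bigcup_nJ_{\alpha_n}$, each value of $K$ is a sequential colimit in which almost every map factors through a point. So $K$ is terminal, and the map $K\to F_\alpha$ is a point of $F(U)$.

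Now let $f$ be an $\infty$-connective morphism of $\Sh(X)$. Applying the above to its fibres, we see that $f(U)$ is surjective on $\pi_0$ for every $U\in\bigcup_\gamma\OO_\gamma$. The same holds for all the iterated diagonals of $f$, so $f(U)$ is an equivalence. These opens form a basis closed under finite intersections, so $f$ is an equivalence. Thus $\Sh(X)$ is hypercomplete, and its stalks are jointly conservative.

Finally, each stalk is an $\omega_1$-filtered colimit, so it commutes with countable limits as well as with truncations. For any sheaf $F$ and any Postnikov tower $(F_m)$, the maps $F\to\lim_n\tau_{\leq n}F$ and $\tau_{\leq n}\lim_mF_m\to F_n$ are therefore equivalences on stalks, hence equivalences. This is Postnikov completeness.
\end{proof}

This proof depends on the boundedness of countable subsets of $\omega_1$. Over $Y_{\neg\neg}$ there is a cofinal sequence, and we use it to map the Hilbert cube to $X$.

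\begin{prop}\label{cofinal}
The $\infty$-topos $\Sh(X)\otimes\Sh(Y)$ is not hypercomplete.
\end{prop}

\begin{proof}
Products in this proof are products of locales. For each $n$, the two opens
\[
L_n=\bigvee_{\beta<\omega_1}\{x(\beta)\neq r\}\times\{y_n=\beta\},\qquad
R_n=\bigvee_{\beta<\omega_1}\{x(\beta)\neq l\}\times\{y_n=\beta\}
\]
cover $X\times Y$. Let $E$ be the telescope of the surjections $k_{L_n}\oplus k_{R_n}\to k$. It is acyclic, and we must show that it is nonzero.

Let $t:I\to T$ send $0$ to $l$, $1$ to $r$ and the other points to $o$. The set $Y_\alpha$ of sequences having a term $\geq\alpha$ is open and dense in $Y$. Define $\sigma_\alpha:Q\times Y_\alpha\to P_\alpha$ by
\[
\sigma_\alpha(z,y)(y_n)=t(z_n)\quad\text{whenever }y_n<\alpha,
\]
all the other values being $o$. The finite sequence of terms of $y$ below $\alpha$ is locally constant on $Y_\alpha$, so $\sigma_\alpha$ is continuous for the topology of down-sets.

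Restricting to $Y_{\neg\neg}$, we obtain frame homomorphisms $h_\alpha$ from $\OO_\alpha$ to the frame of $Q\times Y_{\neg\neg}$. They extend one another, because $\sigma_\beta(z,y)|\alpha=\sigma_\alpha(z,y)$ for $\alpha\leq\beta$. For $W\subseteq X$ open, put
\[
h(W)=\bigvee\{h_\alpha(U)\mid \alpha<\omega_1,\ U\in\OO_\alpha,\ U\subseteq W\}.
\]
The map $h$ extends every $h_\alpha$ and preserves finite meets. It preserves joins by Proposition \ref{lindelof}. So it defines a morphism of locales $Q\times Y_{\neg\neg}\to X$, and hence a morphism
\[
g:Q\times Y_{\neg\neg}\to X\times Y
\]
over $Y$.

Computing on each open $\{y_n=\beta\}$ by means of $\sigma_{\beta+1}$, we find that $g^{-1}L_n=\{z_n\neq1\}$ and $g^{-1}R_n=\{z_n\neq0\}$. Thus $g^*E\simeq A\boxtimes k$, by Proposition \ref{telescope}(i) and Definition \ref{standard}. This is nonzero by Remark \ref{persist}.
\end{proof}

\subsection{The main theorem}

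\begin{thm}\label{main}
Hypercomplete $\infty$-toposes are not closed under binary products. More precisely:
\begin{enumerate}[(i)]
\item If a space $X$ contains a closed copy of $Q$, and a space $Y$ contains a closed copy of $Q$ or of $\N^{\N}$, then $\Sh(X)\hyp\otimes\Sh(Y)\hyp$ is not hypercomplete.

\item There is a second countable profinite group $G$ such that $(\mathbf{B}G)\hyp\otimes(\mathbf{B}G)\hyp$ is not hypercomplete.

\item There are spaces $X$ and $Y$ such that $\Sh(X)$ and $\Sh(Y)$ are Postnikov complete and have enough points, while $\Sh(X)\otimes\Sh(Y)$ is not hypercomplete.

\item For a Polish space $Y$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\X\otimes\Sh(Y)$ has enough points whenever $\X$ does;
\item $\X\otimes\Sh(Y)$ is hypercomplete whenever $\X$ has enough points;
\item $\Sh(Q)\hyp\otimes\Sh(Y)$ is hypercomplete;
\item $Y$ is $\sigma$-compact and $\Sh(Y)$ is hypercomplete.
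\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Propositions \ref{cube}, \ref{baire} and \ref{closed}(ii), since $\Sh(B)$ is hypercomplete by (F1). Part (ii) is Proposition \ref{profinite}. Part (iii) follows from (F1) and Propositions \ref{postnikov} and \ref{cofinal}.

In (iv), the implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are immediate, and (d) $\Rightarrow$ (a) is Proposition \ref{sigma}. Assume (c). A point of $Q$ exhibits $\Sh(Y)$ as a closed subtopos of $\Sh(Q)\hyp\otimes\Sh(Y)$, so $\Sh(Y)$ is hypercomplete, as in the proof of Proposition \ref{closed}. By (i), $Y$ then contains no closed copy of $\N^{\N}$. By Hurewicz's theorem, it is $\sigma$-compact.
\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}[(a)]
\item Let $Y$ be a Polish space of finite covering dimension. By Remark \ref{kunneth}, the Künneth formula for hypersheaves holds for $Q\times Y$ if and only if $Y$ is $\sigma$-compact. For instance, it holds for the real line and for the Cantor set, and it fails for the irrationals.

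\item The inclusions of hypercomplete and of Postnikov complete $\infty$-toposes into all $\infty$-toposes do not preserve binary products. By (iii), this already fails for $\infty$-toposes of sheaves on topological spaces.
\end{enumerate}
\end{remarks}

\end{document}
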